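\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{obs}
\newcommand{\ob}[1]{\item[]\refstepcounter{obs}\label{#1}\llap{\textup{(\theobs)}\ }\ignorespaces}
\newcommand{\Sub}{\mathsf{Sub}\,}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Lattices generated by four subgroups]{Lattices generated by four subgroups.\\ Universal terms and an unsolvable\\ word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattices generated by four subspaces of a vector space are known to be tame, while five subspaces lead to an unsolvable word problem. We show that for subgroups of an abelian group the border lies between three and four: one presentation, with four generators and one relation, has an unsolvable word problem for subgroup lattices of abelian groups, for normal subgroup lattices, for linear lattices and for Arguesian lattices. We deduce this from a \emph{universal term theorem}, which also shows that every countable lattice of subgroups of an abelian group of exponent $q$ embeds in a lattice generated by four subgroups of an abelian group of exponent dividing $q^2$.
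\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how many subgroups are needed before reasoning about their sums and intersections becomes undecidable. The main result uses only Kummer's theorem on binomial coefficients and the unsolvability of the word problem for groups.

\medskip

In 1900, Dedekind \cite{D00} showed that three elements of a modular lattice generate at most $28$ elements. For more generators, Hutchinson \cite{Hu73} and Lipshitz \cite{L74} found finite presentations with an unsolvable word problem. Hutchinson \cite{Hu77} then reduced the presentation to five generators and one relation. His theorem applies to every quasivariety of modular lattices containing the submodule lattices over some non-zero ring. He also embedded each countable lattice of submodules in one with five generators.

The case of four generators is more delicate. Gelfand and Ponomarev \cite{GP72,GP74} classified the quadruples of subspaces of finite-dimensional vector spaces, and Herrmann \cite{H84} described the subdirectly irreducible four-generated members of the variety generated by subspace lattices. So Hutchinson's constructions cannot be carried out with four subspaces. On the other hand, after Freese \cite{F80} had proved that the free modular lattice on five generators has an unsolvable word problem, Herrmann \cite{H83} proved the same for four generators. These two proofs depend on lattices produced by gluing. They cannot be carried out within subgroup lattices of abelian groups, whose identities are decidable \cite{HH75,HC78}.

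Between subspace lattices and all modular lattices lie four familiar classes: subgroup lattices of abelian groups, lattices of normal subgroups, lattices of permuting equivalence relations (\emph{linear} lattices), and Arguesian lattices. As far as we know, five has remained the best published bound for each of them since 1977. There was some reason to expect four generators to behave well: Rota \cite{R97} reports Gelfand's conjecture that the word problem of the free linear lattice on four generators is solvable.

We show that four generators and one relation give an unsolvable word problem in all four classes. For subgroup lattices of abelian groups neither number can be lowered. The same presentation works for modules over any ring $R$ in which $p\notin p^2R$ for a given prime $p$. If no such prime exists, then submodule lattices over $R$ embed in products of subspace lattices, so the theorem reaches every ring not already governed by the theory of four subspaces. We also obtain a version for finite groups. The conjecture of Gelfand, where no relation is imposed, is not decided here.

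All of this follows from one construction. Given any finite list of subgroups of an abelian group of exponent $q$, we build four subgroups of a larger group from which the list is recovered by fixed lattice terms. The list is stored in the map ``multiplication by $q$'', and the terms gain access to this map through a binomial coefficient which is divisible by $q$, while its neighbours are divisible by $q^2$.

Several ingredients have earlier sources. Groups of exponent $p^2$ are already essential in Herrmann's proof \cite{H83}. The quadruple associated with a pair of linear maps is standard in the four subspace problem \cite{GP72}. The product in Section~\ref{secW} is a pared-down form of von Neumann's multiplication \cite{N60}, which is also the basis of \cite{L74} and \cite{F80}. Lemmas~\ref{lemS} and~\ref{lemG} adapt this known technique, and we include their proofs to keep track of the single relation.

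\section{The language}

Rings have an identity element, and modules are left modules; abelian groups are modules over $\Z$. We write $\Sub M$ for the lattice of submodules of $M$, in which the join $\vee$ is the sum and the meet $\wedge$ is the intersection. A \emph{term} is an expression built from variables by $\vee$ and $\wedge$.

A \emph{presentation} consists of finitely many variables, its generators, and finitely many equations between terms, its relations. Let $\mathcal{K}$ be a class of lattices. The \emph{word problem of the presentation in $\mathcal{K}$} asks whether a given equation in the generators holds under every assignment, in a member of $\mathcal{K}$, which satisfies the relations.

Two homomorphisms $f,g\colon X\to Y$ determine four submodules of $X\oplus Y$:
$$a=X\oplus 0,\qquad b=0\oplus Y,\qquad c=\{(x,fx)\mid x\in X\},\qquad d=\{(x,gx)\mid x\in X\}.$$
We call them the \emph{quadruple of $f$ and $g$}. Identify the submodules of $X$ and of $Y$ with those of $a$ and of $b$, respectively. Then:
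\begin{itemize}
\ob{obIm} For submodules $S\subseteq X$ and $T\subseteq Y$ we have
\begin{gather*}
fS=(S\vee c)\wedge b,\qquad f^{-1}T=(T\vee c)\wedge a,\\
gS=(S\vee d)\wedge b,\qquad g^{-1}T=(T\vee d)\wedge a,\\
(f-g)S=\bigl(((S\vee b)\wedge c)\vee d\bigr)\wedge b.
\end{gather*}
\end{itemize}
Indeed, $(s,0)+(x,fx)$ belongs to $b$ exactly when $x=-s$, and $(0,y)+(x,fx)$ belongs to $a$ exactly when $fx=-y$. This gives the formulas for $f$, and those for $g$ are obtained in the same way. For the last formula, note that $(S\vee b)\wedge c$ consists of the pairs $(s,fs)$ with $s\in S$, and that $(s,fs)+(x,gx)$ belongs to $b$ exactly when $x=-s$.

Thus terms can express the chasing of submodules along zigzags of the maps $f$ and $g$, in the sense of \cite{M63,GJ19}. We need three such chases, each leading from $Y$ back to $Y$:
$$\up T=gf^{-1}T,\qquad \dn T=fg^{-1}T,\qquad \Delta T=(f-g)f^{-1}T.$$
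By (\ref{obIm}), each is given by a term in $T,a,b,c,d$ which does not depend on $f$ and $g$. We use the same symbols for these terms, and exponents for their iteration. For example, $\up^2\dn^3b$ is a term in $a,b,c,d$.

\section{The construction and its first properties}\label{secC}

Fix integers $q\geq 2$ and $k\geq 1$. We begin by choosing two further integers.

\begin{lemma}\label{lemB}
There are integers $m>k$ and $N>m+k$ such that
$$\gcd\left(\binom{N}{m},q^2\right)=q,\qquad\text{and}\qquad q^2\ \text{divides}\ \binom{N}{i}\ \text{whenever}\ 0<|i-m|\leq k.$$
\end{lemma}

\begin{proof}
Put $m=q^2k!$, and write $v_p$ for the $p$-adic valuation. Let $p$ be a prime divisor of $q$, let $s=v_p(q)$, and let $p^e$ be the largest power of $p$ not exceeding $m$. Set
$$N_p=m+(p^s-1)p^e.$$
Adding these two summands in base $p$ produces exactly $s$ carries, from the positions $e,\dots,e+s-1$. Kummer's theorem states that $v_p\binom{x+y}{x}$ is the number of carries in the addition of $x$ and $y$, so $v_p\binom{N_p}{m}=s$. Also, $v_p(N_p)\geq v_p(m)$, since $e\geq v_p(m)$.

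By the Chinese remainder theorem, there is $N>m+k$ such that
$$N\equiv N_p\pmod{p^{\,v_p(m!)+v_p(q)+1}}$$
for every prime divisor $p$ of $q$. Since $m!\binom{x}{m}$ is a polynomial in $x$ with integer coefficients, $\binom{N}{m}\equiv\binom{N_p}{m}$ modulo $p^{s+1}$. Hence $v_p\binom{N}{m}=s$, which proves the first assertion.

We also have $v_p(N)\geq v_p(m)=2s+v_p(k!)$. If $0<|i-m|\leq k$, then $v_p(i)=v_p(i-m)\leq v_p(k!)$. The identity $i\binom{N}{i}=N\binom{N-1}{i-1}$ now gives $v_p\binom{N}{i}\geq 2s$.
\end{proof}

For instance, when $q=2$ and $k=1$ we may take $m=4$ and $N=8$; the coefficients in question are $56$, $70$, $56$. From now on, $m$ and $N$ are as in the lemma.

The construction starts from the following data, over any ring $R$:
\begin{itemize}
\ob{obData} a module $B$ with $qB=0$ and submodules $S_0,\dots,S_k$ of $B$, together with a module $C$ such that $q^2C=0$ and $qC$ admits a homomorphism onto $S_0\oplus\dots\oplus S_k$.
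\end{itemize}
When $R=\Z$, a suitable $C$ always exists: take a free $\Z/q^2$-module of sufficiently large rank, so that $qC$ is a free $\Z/q$-module of the same rank. If $B$ is finite, then this $C$ can be chosen finite.

Let $B[t]$ and $C[t]$ be the modules of polynomials in $t$ with coefficients in $B$ and $C$. The zero polynomial has degree $-\infty$. By (\ref{obData}), there is a homomorphism $h\colon qC\to B[t]$ whose image is
$$S=S_0+S_1t+\dots+S_kt^k.$$
Extend $h$ to $(qC)[t]$ so that it commutes with multiplication by $t$, and form the $R[t]$-module
$$E=\bigl(C[t]\oplus B[t]\bigr)\big/\bigl\{(u,-hu)\mid u\in(qC)[t]\bigr\}.$$
The canonical map $B[t]\to E$ is injective, and we regard $B[t]$ as a submodule of $E$. Write $\bar u$ for the image in $E$ of $u\in C[t]$. Directly from the definition:
\begin{itemize}
\ob{obExt} $E/B[t]\cong(C/qC)[t]$. The element $\bar u$ lies in $B[t]$ if and only if $u\in(qC)[t]$, and in this case $\bar u=hu$.
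\end{itemize}
Multiplication by $t$ is injective on $B[t]$ and on $(C/qC)[t]$, so it is injective on $E$.

For each integer $n$, let
$$E_n=\{\bar u+v\mid u\in C[t],\ v\in B[t],\ \deg u\leq n,\ \deg v\leq n+k\}.$$
These form an increasing sequence of $R$-submodules, and $E_{-k}=B$. Since $h$ raises degrees by at most $k$, it follows from (\ref{obExt}) that
\begin{itemize}
\ob{obDeg} $E_n\cap B[t]$ consists of the polynomials of degree at most $n+k$.
\end{itemize}
From this we obtain:
\begin{itemize}
\ob{obT} For $x\in E$, we have $x\in E_n$ if and only if $tx\in E_{n+1}$.
\end{itemize}
One direction is clear. For the other, suppose $tx\in E_{n+1}$. The image of $x$ in $(C/qC)[t]$ then has degree at most $n$, so $x=\bar u+v$ with $\deg u\leq n$ and $v\in B[t]$. Now $tv=tx-t\bar u$ belongs to $E_{n+1}$, and (\ref{obDeg}) gives $\deg v\leq n+k$.

Take $X=E_{N-1}$ and $Y=E_N$. Let $f\colon X\to Y$ be the inclusion and let $g\colon X\to Y$ be multiplication by $t$. The quadruple of $f$ and $g$ will be called the \emph{quadruple of the data} (\ref{obData}). It lies in the module $M=X\oplus Y$, which satisfies $q^2M=0$ and is finite when $B$ and $C$ are finite. For this quadruple, the three chases become
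$$\up T=t(T\cap X),\qquad \dn T=\{x\in X\mid tx\in T\},\qquad \Delta T=(1-t)(T\cap X).$$
By (\ref{obT}), $\dn E_{n+1}=E_n$ for $n<N$. Consequently,
\begin{itemize}
\ob{obE} $\dn^{\,i}b=E_{N-i}$ for all $i\geq 0$.
\end{itemize}
Furthermore:
\begin{itemize}
\ob{obCh} If $T$ is a submodule of $E_n$, and $0\leq i\leq N-n$, then
$$\up^{\,i}T=t^iT,\qquad \Delta^iT=(1-t)^iT,\qquad \dn^{\,i}(t^iT)=T.$$
\end{itemize}
Indeed, for $j<i$ both $t^jT$ and $(1-t)^jT$ are contained in $X$, so intersecting with $X$ has no effect at any step. The third formula uses, in addition, the injectivity of multiplication by $t$.

\section{Universal terms and an embedding theorem}

For $0\leq j\leq k$, define a term in the four variables $a,b,c,d$ by
$$s_j=\dn^{\,m+j}\Bigl(\bigl(\Delta^N\dn^{\,N}b\ \vee\ \dn^{\,N-m+k+1}b\ \vee\ \up^{\,m+k+1}\dn^{\,m+k+1}b\bigr)\ \wedge\ \up^{\,m+j}\dn^{\,N+k}b\Bigr).$$
These terms involve only the integers $k$, $m$ and $N$, which were chosen before the data.

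\begin{theorem}[Universal Term Theorem]\label{thmU}
For any data \textup{(\ref{obData})}, the values of the terms $s_0,\dots,s_k$ at the quadruple of the data are the submodules $S_0,\dots,S_k$ of $B\subseteq M$.
\end{theorem}

\begin{proof}
Call an integer $i$ \emph{distant} if $0\leq i\leq N$ and $|i-m|>k$. By (\ref{obE}) and (\ref{obCh}), the first of the three joined terms has the value $(1-t)^NE_0$, and the join of the other two has the value
$$F=E_{m-k-1}+t^{m+k+1}E_{N-m-k-1}.$$
Thus $F$ consists of the elements $\bar u+v$ where $u\in C[t]$ involves only distant powers of $t$, and $v\in B[t]$ has degree at most $N+k$ and involves none of $t^m,\dots,t^{m+k}$. In particular, $t^iE_0\subseteq F$ for each distant $i$.

If such an element $\bar u+v$ lies in $B[t]$, then it equals $hu+v$, by (\ref{obExt}). A monomial of $u$ of degree $i$ contributes to $hu$ only in the degrees $i,\dots,i+k$. For distant $i$, none of these is between $m$ and $m+k$. Therefore:
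\begin{itemize}
\ob{obF} In each element of $F\cap B[t]$, the coefficients of $t^m,\dots,t^{m+k}$ are zero.
\end{itemize}

Write $(1-t)^N=\sum_i\gamma_it^i$. An element of $E_0$ has the form $\bar u+v$, with $u\in C$ and $\deg v\leq k$. Consider the sum
$$(1-t)^N(\bar u+v)=\sum_{i=0}^N\gamma_it^i(\bar u+v).$$
The summands with distant $i$ belong to $F$. Those with $0<|i-m|\leq k$ vanish, because $q^2$ divides $\gamma_i$. Finally, $q$ divides $\gamma_m$, so $\gamma_mv=0$ and $\gamma_mu\in qC$. It follows that
$$(1-t)^N(\bar u+v)\equiv t^m\,h(\gamma_mu)\pmod F.$$
Since $\gcd(\gamma_m,q^2)=q$ and $q^2C=0$, we have $\gamma_mC=qC$. The image of $qC$ under $h$ is $S$, and so
$$(1-t)^NE_0+F=t^mS+F.$$

By (\ref{obE}) and (\ref{obCh}), the term $\up^{\,m+j}\dn^{\,N+k}b$ has the value $t^{m+j}B$. Suppose that $t^{m+j}y=t^ms+x$, where $y\in B$, $s\in S$ and $x\in F$. Then $x\in F\cap B[t]$. Comparing the coefficients of $t^{m+j}$ and using (\ref{obF}), we find that $y\in S_j$. Conversely, $t^{m+j}S_j\subseteq t^mS$. Hence
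$$(t^mS+F)\cap t^{m+j}B=t^{m+j}S_j.$$
As $S_j\subseteq E_{-k}$, the last formula of (\ref{obCh}) shows that $\dn^{\,m+j}$ takes this submodule to $S_j$.
\end{proof}

\begin{corollary}[Four-Generator Embedding Theorem]\label{corE}
Let $B$ be an abelian group with $qB=0$. Every countable sublattice of $\Sub B$ embeds in a lattice generated by four subgroups of an abelian group $M$ with $q^2M=0$. If $B$ is finite, then $M$ can be chosen finite.
\end{corollary}

\begin{proof}
For a finitely generated sublattice, and in particular when $B$ is finite, apply Theorem~\ref{thmU} to a list of generators.

In general, enumerate the sublattice as $L_0,L_1,\dots$. Let $X'$ and $Y'$ be copies of $B\oplus B\oplus\cdots$. Let $f\colon X'\to Y'$ be the identity map, and let $g(x_0,x_1,\dots)=(x_1,x_2,\dots)$. In $X'\oplus Y'$ consider six subgroups: the quadruple of $f$ and $g$, the subgroup $P=L_0\oplus L_1\oplus\cdots$ of $Y'$, and the initial summand $B$ of $Y'$. We have $\up^{\,n}P\wedge B=L_n$ for every $n$. So the given lattice embeds in a finitely generated sublattice of $\Sub(X'\oplus Y')$, to which the first case applies.
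\end{proof}

\section{Word problems}\label{secW}

The next two lemmas translate a group presentation into a lattice presentation with many generators and one relation. Theorem~\ref{thmU} will then reduce the number of generators to four.

Let $e_1,e_2,e_3,e_4$ be arbitrary elements of a modular lattice $L$. For $\{i,j,l,n\}=\{1,2,3,4\}$, write
$$L_{ij}=\{x\in L\mid x\leq e_l\wedge e_n\}.$$
For $x\in L_{ij}$ and $y\in L_{jl}$, put $x\circ_jy=(x\vee y)\wedge e_j$. This element belongs to $L_{il}$. If also $z\in L_{ln}$, then $z\leq e_j$ and $x\leq e_l$, and the modular law gives
\begin{itemize}
\ob{obA} $(x\circ_jy)\circ_lz=(x\vee y\vee z)\wedge e_j\wedge e_l=x\circ_j(y\circ_lz).$
\end{itemize}
We refer to this as associativity \emph{along $i,j,l,n$}. Now fix $r_{24}\in L_{24}$, $r_{43}\in L_{43}$ and $r_{31}\in L_{31}$. For $x,y\in L_{12}$, define
$$x^+=x\circ_2r_{24},\qquad y^-=r_{31}\circ_1y,\qquad x\ast y=x^+\circ_4r_{43}\circ_3y^-.$$
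The last expression needs no brackets, by associativity along $1,4,3,2$.

\begin{lemma}\label{lemS}
The operation $\ast$ makes $L_{12}$ a semigroup.
\end{lemma}

\begin{proof}
Given $x,y,z\in L_{12}$, put
$$P=x^+\circ_4r_{43}\in L_{13},\qquad Q=r_{43}\circ_3z^-\in L_{42},\qquad y'=y^-\circ_2r_{24}=r_{31}\circ_1y^+\in L_{34}.$$
The two expressions for $y'$ agree by associativity along $3,1,2,4$. Associativity along $1,3,2,4$ and along $3,1,4,2$ gives
\begin{align*}
(x\ast y)^+&=(P\circ_3y^-)\circ_2r_{24}=P\circ_3y',\\
(y\ast z)^-&=r_{31}\circ_1(y^+\circ_4Q)=y'\circ_4Q.
\end{align*}
Hence $(x\ast y)\ast z=(P\circ_3y')\circ_4Q$ and $x\ast(y\ast z)=P\circ_3(y'\circ_4Q)$. These are equal by associativity along $1,3,4,2$.
\end{proof}

Let $G$ be a finitely presented group. Present it as a monoid, on a finite non-empty alphabet $\Sigma$ closed under formal inverses, by relations $\rho_1=\dots=\rho_n=1$ with non-empty words $\rho_i$. We arrange that the list of these words includes $\sigma\sigma^{-1}$ for every $\sigma\in\Sigma$, and also includes $\rho_1\rho_1$.

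Introduce lattice variables $e_1,e_2,e_3,e_4$, $y_1,y_2,y_3$ and $x_\sigma$ for $\sigma\in\Sigma$. Define the terms
$$r_{24}=y_1\wedge e_1\wedge e_3,\quad r_{43}=y_2\wedge e_1\wedge e_2,\quad r_{31}=y_3\wedge e_2\wedge e_4,\quad [\sigma]=x_\sigma\wedge e_3\wedge e_4.$$
For a non-empty word $w=\sigma_1\cdots\sigma_l$, let $[w]$ be the term $[\sigma_1]\ast\dots\ast[\sigma_l]$, bracketed from the left. Our single relation is
\begin{itemize}
\ob{obRel} $[\rho_1]\vee\dots\vee[\rho_n]=[\rho_1]\wedge\dots\wedge[\rho_n]$,
\end{itemize}
and with each word $w$ we associate the equation
\begin{itemize}
\ob{obEq} $[\rho_1w]=[\rho_1]$.
\end{itemize}

\begin{lemma}\label{lemG}
Let $w$ be a word over $\Sigma$, and let $p$ be a prime.
\begin{enumerate}
\item[(i)] If $w=1$ in $G$, then \textup{(\ref{obRel})} implies \textup{(\ref{obEq})} in every modular lattice.
\item[(ii)] If $w=1$ in every finite quotient of $G$, then \textup{(\ref{obRel})} implies \textup{(\ref{obEq})} in every finite modular lattice.
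\item[(iii)] If $w\neq 1$ in a quotient $H$ of $G$, then some assignment of $\F_p$-subspaces of $\F_p[H]^4$ satisfies \textup{(\ref{obRel})} but not \textup{(\ref{obEq})}.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an assignment in a modular lattice which satisfies (\ref{obRel}), and let $W$ be the subsemigroup of $L_{12}$ generated by the elements $[\sigma]$. The relation says that all $[\rho_i]$ have a common value $z$. We have $z\ast z=[\rho_1\rho_1]=z$ and
$$z\ast[\sigma]=[\sigma\sigma^{-1}\sigma]=[\sigma]\ast z.$$
So $z$ is a central idempotent of $W$, and $z\ast W$ is a monoid with identity $z$. The monoid homomorphism $\Sigma^\ast\to z\ast W$ given by $w\mapsto[\rho_1w]$ takes each $\rho_i$ to $z$, and hence it factors through $G$. This proves (i). When the lattice is finite, the image of this homomorphism is a finite quotient of $G$, which proves (ii).

For (iii), let $e_i$ be the subspace of vectors whose $i$-th coordinate is zero. For $g\in H$ and $i\neq j$, let $g_{ij}$ consist of the vectors with an arbitrary $\alpha\in\F_p[H]$ in position $i$, with $-\alpha g$ in position $j$, and with zeros elsewhere. Then $g_{ij}\in L_{ij}$. Cancelling the $j$-th coordinate gives
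$$g_{ij}\circ_jg'_{jl}=(gg')_{il}.$$
Assign $1_{24}$, $1_{43}$, $1_{31}$ to $y_1$, $y_2$, $y_3$, and assign $\sigma_{12}$ to $x_\sigma$, reading letters as elements of $H$. Then $[u]=u_{12}$ for every non-empty word $u$. Thus every $[\rho_i]$ equals $1_{12}$, whereas $[\rho_1w]=w_{12}\neq 1_{12}$.
\end{proof}

\begin{theorem}[Four-Generator Unsolvability Theorem]\label{thmW}
For each prime $p$ there is a presentation with four generators and one relation which has the following property. Let $R$ be a ring with $p\notin p^2R$, and let $\mathcal{K}$ be a class of modular lattices containing $\Sub M$ for every $R$-module $M$ with $p^2M=0$. Then the word problem of the presentation in $\mathcal{K}$ is unsolvable.

In particular, this holds for subgroup lattices of abelian groups, for lattices of normal subgroups, for linear lattices and for Arguesian lattices.
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem (see \cite[Chapter~12]{Ro95}), there is a finitely presented group $G$ with an unsolvable word problem. Number the variables of (\ref{obRel}) from $0$ to $k$, and substitute for them the terms $s_0,\dots,s_k$ constructed for $q=p$. This turns (\ref{obRel}) into one relation in $a,b,c,d$, which is our presentation. It turns (\ref{obEq}) into an equation $\varepsilon_w$ in $a,b,c,d$, which can be computed from $w$. We show that $\varepsilon_w$ follows from the relation in $\mathcal{K}$ if and only if $w=1$ in $G$.

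If $w=1$, this is Lemma~\ref{lemG}(i), applied to the values of $s_0,\dots,s_k$.

Suppose $w\neq 1$. Lemma~\ref{lemG}(iii) provides subspaces $V_0,\dots,V_k$ of an $\F_p$-space $V$ which satisfy (\ref{obRel}) but not (\ref{obEq}). The $R$-module $T=pR/p^2R$ is non-zero and is annihilated by $p$. Put
$$B=T\otimes_{\F_p}V,\qquad S_j=T\otimes_{\F_p}V_j.$$
Tensoring with $T$ is exact and faithful, so it embeds the subspace lattice of $V$ in $\Sub B$. Hence $S_0,\dots,S_k$ also satisfy (\ref{obRel}) but not (\ref{obEq}). The module $S_0\oplus\dots\oplus S_k$ is a direct sum of copies of $T$. Let $C$ be the direct sum of equally many copies of $R/p^2R$. Then $pC\cong S_0\oplus\dots\oplus S_k$, and we have data (\ref{obData}). By Theorem~\ref{thmU}, their quadruple satisfies the relation but not $\varepsilon_w$. It lies in a lattice $\Sub M$ with $p^2M=0$, which belongs to $\mathcal{K}$.

For the last assertion, take $R=\Z$.
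\end{proof}

\begin{theorem}\label{thmF}
For each prime $p$ there is a presentation with four generators and one relation whose word problem is unsolvable in every class of finite modular lattices containing $\Sub M$ for all finite abelian groups $M$ with $p^2M=0$. In particular, this holds for the lattices of normal subgroups of finite groups.
\end{theorem}

\begin{proof}
By a theorem of Slobodskoi \cite{S81} (see also \cite[Section~2]{BW15}), there is a finitely presented group $G$ for which no algorithm decides whether a word is trivial in every finite quotient. Form the presentation and the equations $\varepsilon_w$ from this $G$, as in the previous proof. If $w$ is trivial in every finite quotient, then $\varepsilon_w$ follows from the relation in all finite modular lattices, by Lemma~\ref{lemG}(ii). Otherwise, apply Lemma~\ref{lemG}(iii) to a finite quotient $H$ in which $w\neq1$, and continue as before with $R=\Z$. The groups $B$ and $C$ are now finite, and so is $M$.
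\end{proof}

\section{Concluding remarks}

For subgroup lattices of abelian groups, the border of solvability is now determined exactly. A presentation with at most three generators has a solvable word problem by Dedekind's theorem \cite{D00}. So does a presentation without relations, by \cite{HH75,HC78}. Theorem~\ref{thmW} shows that the smallest remaining size already allows an unsolvable word problem.

The hypothesis $p\notin p^2R$ in that theorem excludes only rings whose submodule lattices reduce to subspace lattices:

\begin{lemma}
If $p\in p^2R$ for every prime $p$, then the submodule lattice of each $R$-module embeds in a product of subspace lattices of vector spaces over prime fields.
\end{lemma}

\begin{proof}
Write $p=p^2r$ and put $p'=pr^2$. Then $p^2p'=p$ and $pp'^2=p'$. So $e=pp'$ is an idempotent with $pe=p$ and $p'e=ep'=p'$. Since $p$ is central, for each $x\in R$ we have
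$$ex=p'xp=p'xpe=exe,\qquad xe=pxp'=epxp'=exe.$$
Thus $e$ is central. Then $p'x=p'xe=exp'=xp'$, so $p'$ is central too.

Let $K$ be the central subring generated by the elements $p'$, for all primes $p$. In the localization $K_\mathfrak{m}$ at a maximal ideal, each idempotent $e$ becomes $0$ or $1$. Accordingly, either $p=p'=0$ there, or $p'=p^{-1}$. The image of $K$ in $K_\mathfrak{m}$ is therefore a prime field, and $K_\mathfrak{m}$ equals this field. Localization preserves sums and intersections of two submodules, and a submodule is determined by its localizations. So $S\mapsto(S_\mathfrak{m})_\mathfrak{m}$ is the required embedding.
\end{proof}

The classification of matrices over $\Z/p^2$ up to similarity has long been known to be wild \cite{B76}, and hence so is the classification of quadruples of subgroups up to isomorphism. This alone says nothing about the lattices they generate. Whenever $f$, $g$ and $f-g$ are invertible, the four members of the quadruple of $f$ and $g$ are pairwise complementary, and they generate at most six elements however complicated $f^{-1}g$ may be. Theorem~\ref{thmU} stores the information where sums and intersections can recover it. For example, by Corollary~\ref{corE}, the subspace lattice of any finite-dimensional space over any finite field lies inside the lattice generated by four subgroups of a finite abelian group.

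We have not decided the word problem of the free linear lattice on four generators. What Theorem~\ref{thmW} shows is that the solvability conjectured by Gelfand, if true, is lost once a single relation is imposed.

\begin{thebibliography}{99}

\bibitem{B76} V.~M.~Bondarenko, \emph{The similarity of matrices over rings of residue classes} (Russian), in: Mathematics Collection, Naukova Dumka, Kiev, 1976, 275--277.

\bibitem{BW15} M.~R.~Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015), 839--874.

\bibitem{D00} R.~Dedekind, \emph{\"Uber die von drei Moduln erzeugte Dualgruppe}, Math. Ann. 53 (1900), 371--403.

\bibitem{F80} R.~Freese, \emph{Free modular lattices}, Trans. Amer. Math. Soc. 261 (1980), 81--91.

\bibitem{GP72} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space}, Colloq. Math. Soc. J\'anos Bolyai 5, North-Holland, 1972, 163--237.

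\bibitem{GP74} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Free modular lattices and their representations}, Russian Math. Surveys 29 (1974), no.~6, 1--56.

\bibitem{GJ19} A.~Goswami and Z.~Janelidze, \emph{Duality in non-abelian algebra IV. Duality for groups and a universal isomorphism theorem}, Adv. Math. 349 (2019), 781--812.

\bibitem{H83} C.~Herrmann, \emph{On the word problem for the modular lattice with four free generators}, Math. Ann. 265 (1983), 513--527.

\bibitem{H84} C.~Herrmann, \emph{On elementary Arguesian lattices with four generators}, Algebra Universalis 18 (1984), 225--259.

\bibitem{HH75} C.~Herrmann and A.~Huhn, \emph{Zum Wortproblem f\"ur freie Untermodulverb\"ande}, Arch. Math. 26 (1975), 449--453.

\bibitem{Hu73} G.~Hutchinson, \emph{Recursively unsolvable word problems of modular lattices and diagram-chasing}, J. Algebra 26 (1973), 385--399.

\bibitem{Hu77} G.~Hutchinson, \emph{Embedding and unsolvability theorems for modular lattices}, Algebra Universalis 7 (1977), 47--84.

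\bibitem{HC78} G.~Hutchinson and G.~Cz\'edli, \emph{A test for identities satisfied in lattices of submodules}, Algebra Universalis 8 (1978), 269--309.

\bibitem{L74} L.~Lipshitz, \emph{The undecidability of the word problems for projective geometries and modular lattices}, Trans. Amer. Math. Soc. 193 (1974), 171--180.

\bibitem{M63} S.~Mac~Lane, \emph{Homology}, Springer, 1963.

\bibitem{N60} J.~von~Neumann, \emph{Continuous Geometry}, Princeton University Press, 1960.

\bibitem{R97} G.-C.~Rota, \emph{The many lives of lattice theory}, Notices Amer. Math. Soc. 44 (1997), 1440--1445.

\bibitem{Ro95} J.~J.~Rotman, \emph{An Introduction to the Theory of Groups}, 4th ed., Springer, 1995.

\bibitem{S81} A.~M.~Slobodskoi, \emph{Unsolvability of the universal theory of finite groups}, Algebra and Logic 20 (1981), 139--156.

\end{thebibliography}

\end{document}
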